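# Sharp Error Exponents of SDP for a Hidden Community, and Robust Recovery at the Bayes Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We study semidefinite programming (SDP) relaxations for locating a hidden community of $K=\rho n/\log n$ vertices, under the submatrix localization and planted dense subgraph models. At this size the standard SDP ceases to be optimal, and the bounds of Hajek, Wu and Xu on its recovery threshold leave a constant-factor gap. We close the gap in both models by showing that its error is
$$n^{1-E(\lambda-2)+o(1)},$$
where $\lambda>2$ is the spectral signal-to-noise ratio and $E(\lambda)$ is the Bayes exponent. We then show that the loss can be avoided, and determine the exact exponent of the SDP strengthened by row-sum and pairwise constraints. In the Gaussian model this SDP attains the information-theoretic threshold if and only if $\rho\ge(1+\sqrt2)/4$. Further inequalities on boundedly many vertices bring no improvement. All upper bounds hold against a monotone adversary. The proof extends the primal-dual analysis of Fei and Chen to a regime where the spectral noise is as large as the signal.

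## 1 Introduction

In the hidden community problem one observes a symmetric $n\times n$ matrix $A$ with independent entries. Their mean is elevated on an unknown $K\times K$ principal submatrix, whose index set $C^*$ is to be recovered. Gaussian entries give *submatrix localization*, and Bernoulli entries give the *planted dense subgraph* problem. Maximum likelihood is NP-hard in the worst case, and SDP relaxation is a standard substitute.

Hajek, Wu and Xu [HWX16b] showed that the standard SDP reaches the information-theoretic threshold for exact recovery when $K\gg n/\log n$, and misses it when $K=O(n/\log n)$. Consider the critical size $K=\rho n/\log n$ in the Gaussian model, and let $\lambda\sqrt n$ be the signal eigenvalue. The information-theoretic threshold is $\lambda=2\sqrt{2\rho}$, and they proved that the SDP
$$\text{succeeds if }\lambda>2\sqrt{2\rho}+2,\qquad\text{fails if }\lambda<2\sqrt{2\rho}+\tfrac12 .\tag{1}$$
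For smaller communities their conditions differ by a factor of four. In the Bernoulli model they also differ by a constant factor. This leaves two questions. Where is the threshold? And can a stronger relaxation be optimal at the critical size?

We answer both, and also determine the error below the threshold. For $\lambda>2$, let $\theta>1$ solve $\theta+1/\theta=\lambda$.

**Theorem 1 (Informal).** *In the Gaussian model with $\lambda>2$, each method below has error $n^{1-\mathcal E+o(1)}$ if $\mathcal E<1$, and no error if $\mathcal E>1$.*

| Method | Exponent $\mathcal E$ |
|---|---|
| Bayes estimator | $\lambda^2/8\rho$ |
| Standard SDP | $(\lambda-2)^2/8\rho$ |
| Strengthened SDP, $\theta^2>4\rho$ | $\lambda^2/8\rho$ |
| Strengthened SDP, $\theta^2<4\rho$ | $\theta^2/8\rho$ |

*For $\lambda<2$, the solutions of both SDPs have vanishing overlap with the truth.*

Section 4 gives the precise statements for both models.

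**Why does the exponent jump?** An SDP can couple a weakly attached vertex to the noise in the rest of the matrix and so gain objective value. Pairwise constraints rule this out as long as there are far fewer than $\sqrt n$ such vertices. With far more than $\sqrt n$, the coupling can be spread too thinly for local inequalities to detect. The change occurs at $\theta^2=4\rho$.

**Robustness.** Our upper bounds apply to every feasible matrix whose objective value is at least that of the truth. They therefore survive a monotone adversary.

**Exact recovery.** The sufficient condition in (1) is the true threshold of the standard SDP. The threshold of the strengthened SDP has three pieces, and the last is the information-theoretic one (Corollary 1).

### 1.1 Primal-dual analysis

The key idea comes from Fei and Chen [FC19b]. They use the diagonal dual certificate $D$ of the ground truth even when it fails to certify optimality. For each feasible point no worse than the truth, they derive an inequality
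$$0\le\langle W-D,N\rangle .$$
Here $W$ is the noise matrix, and $N\succeq0$ has bounded diagonal and trace equal to the error. In their models $W$ is negligible, so the error is governed by the lowest entries of $D$.

Here $W$ and $D$ have the same order, and two further ingredients are needed. We bound $W-D$ jointly, as a deformed Wigner matrix. We also use the pairwise constraints to delete the rows of $W$ at which $D$ is small. Explicit feasible points then show that the resulting bounds are sharp.

### 1.2 Paper organization

Section 2 discusses earlier work, and Section 3 defines the models and relaxations. Section 4 states the results, Section 5 outlines the proofs, and Section 6 lists what remains open. Full proofs are in the appendices.

## 2 Related work

### 2.1 Hidden community models

The information limits for exact recovery were found in [BIS15, HWX17]. In the critical Gaussian regime, message passing followed by a clean-up step reaches them when $\lambda>1/\sqrt e$ [HWX18]. That analysis uses the exact distribution of $A$ and provides neither robustness nor a certificate of optimality.

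Convex relaxations were analyzed up to constants in [CX16], and sharply for linear-size communities in [HWX16a]. The closest work to ours is [HWX16b]. Our lower bound for the standard SDP is a many-vertex version of its perturbation argument, with a better noise witness.

### 2.2 Error rates and robustness of SDP

Exponential error rates for SDP were proved in [FC19a], and the sharp exponent for two balanced communities in [FC19b]. The monotone adversary is that of [FK01].

The block model with $\Theta(\log n)$ communities has a related gap [ABKK15, HWX16b]. Tightness and error exponents in that model are the subject of the recent preprint [GFL26]. We make no claim about that model and do not use this preprint.

### 2.3 Tools

The pairwise inequalities are classical [Pad89, SA90]. The formula $x+1/x$ for a deformed Wigner matrix is that of [Péc06]. Feasible points built from top eigenspaces appear in [MS16] and, with nonnegativity constraints, in [BKW21]. Our distance-weighted vectors for sparse graphs go back to [Nil91]; see [FM17] for related SDP constructions.

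## 3 Problem set-up

### 3.1 Notation

We write $\|\cdot\|$ for the operator or Euclidean norm. The entrywise $\ell_1$ and $\ell_\infty$ norms are $\|\cdot\|_1$ and $\|\cdot\|_{\max}$. The all-one matrix is $J$, and $M_S$ is a principal submatrix of $M$. Matrices indexed by a subset are padded with zeros when needed. "W.h.p." means with probability tending to one. Constants in $O(\cdot)$ may depend on the model parameters.

### 3.2 Models

Let $\xi$ be the indicator of $C^*$, and let $Z^*=\xi\xi^\top$. The matrix $A$ is symmetric with zero diagonal and independent entries above it. Unless stated otherwise we work in the *critical regime* $K=\lfloor\rho n/\log n\rfloor$, with all lettered parameters $\rho,\lambda,a,b$ fixed and positive.

**Model 1 (Submatrix localization).** $A_{ij}\sim N(\mu\xi_i\xi_j,1)$, where $\mu=\lambda\sqrt n/K$.

**Model 2 (Planted dense subgraph).** $A_{ij}\sim\mathrm{Ber}(p)$ if $i,j\in C^*$, and $A_{ij}\sim\mathrm{Ber}(q)$ otherwise. Here $p=a\log^2n/n$ and $q=b\log^2 n/n$ with $a>b$. We set $\lambda=\rho(a-b)/\sqrt b$.

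**Model 3 (Semirandom versions).** An adversary sees $C^*$ and a matrix $A$ from Model 1 or 2. It may increase any off-diagonal entries in $C^*\times C^*$ and decrease any others, keeping symmetry. The output is $A^{\rm SR}$.

Let $h(y,u)=y\log(y/u)-y+u$. Define rate functions for vertices outside and inside $C^*$ by
$$
\begin{aligned}
&\text{Model 1:}&&I_0(x)=I_1(x)=x^2/2\rho,\\
&\text{Model 2:}&&I_0(x)=\rho\, h(b+x\sqrt b/\rho,\,b),\qquad I_1(x)=\rho\, h(a-x\sqrt b/\rho,\,a).
\end{aligned}
$$
They are continuous and strictly increasing on a neighborhood of $[0,\lambda]$ in $[0,\infty)$, and they vanish at $0$. So for $0<w\le\lambda$ there are unique $x_0(w),x_1(w)>0$ with
$$x_0(w)+x_1(w)=w,\qquad I_0(x_0(w))=I_1(x_1(w))=:E(w).$$
In Model 1, $E(w)=w^2/8\rho$. In Model 2, $x_0(\lambda)=\rho(\tau-b)/\sqrt b$ with $\tau=(a-b)/\log(a/b)$. Since $\tau\le(a+b)/2$, we have $x_0(\lambda)\le\lambda/2$ in both models.

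### 3.3 SDP relaxations

The *standard SDP* of [HWX16b] maximizes $\langle A,Z\rangle$ over
$$\mathcal P_0=\{Z\succeq0:\ Z\ge0,\ Z_{ii}\le1,\ \operatorname{Tr}Z=K,\ \langle J,Z\rangle=K^2\}.$$
For a fixed integer $r\ge2$, the *strengthened SDP* maximizes it over the set $\mathcal P_r$ of matrices satisfying
$$Z\succeq0,\quad \operatorname{Tr}Z=K,\quad Z\mathbf 1=K\operatorname{diag}(Z),\quad Z_S\in\operatorname{conv}\{yy^\top:y\in\{0,1\}^S\}\ \text{ for all }|S|\le r.$$
For $r=2$ the last condition reads
$$\max\{0,Z_{ii}+Z_{jj}-1\}\le Z_{ij}\le\min\{Z_{ii},Z_{jj}\}.\tag{2}$$
We have $\mathcal P_r\subseteq\mathcal P_2\subseteq\mathcal P_0$. Each program has polynomial size and needs no parameter other than $K$.

We measure the error of a feasible $Z$ by
$$\delta(Z)=\|Z-Z^*\|_1/2K .$$
This controls rounding as well. Let $\widehat C$ index the $K$ largest entries of $Z\mathbf 1/K$, a vector within $\ell_1$ distance $2\delta(Z)$ of $\xi$. Pair each missed vertex with a wrongly included one. Each pair contributes at least $1$ to this distance, so $|\widehat C\triangle C^*|\le4\delta(Z)$.

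## 4 Main results

### 4.1 Bayes lower bound

**Theorem 2.** *Let $C^*$ be uniformly random in Model 1 or 2, and suppose $E(\lambda)<1$. Then every estimator satisfies $\mathbb P(\widehat C=C^*)\to0$ and*
$$\mathbb E|\widehat C\triangle C^*|\ge n^{1-E(\lambda)-o(1)}.$$

The threshold $E(\lambda)=1$ is known [HWX17]. We include the short proof of the rate as a benchmark.

### 4.2 Error exponents of the SDPs

For a feasible set $\mathcal P$, define
$$\mathcal Y(A)=\{Z\in\mathcal P:\langle A,Z\rangle\ge\langle A,Z^*\rangle\}.$$
We say that $\mathcal P$ *has exponent* $\mathcal E$ if the following hold w.h.p.

- **(U)** Every $Z\in\mathcal Y(A)$ has $\delta(Z)\le n^{1-\mathcal E+o(1)}$. If $\mathcal E>1$, then $\mathcal Y(A)=\{Z^*\}$.
- **(L)** If $\mathcal E<1$, every maximizer $\widehat Z$ has $\delta(\widehat Z)\ge n^{1-\mathcal E-o(1)}$.

**Theorem 3 (Standard SDP).** *In Models 1 and 2 with $\lambda>2$, the set $\mathcal P_0$ has exponent $E(\lambda-2)$.*

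**Theorem 4 (Strengthened SDP).** *Let $\lambda>2$, and fix $r\ge2$.*

1. *In Model 1, $\mathcal P_r$ has exponent $E(\lambda)$ if $\theta^2>4\rho$, and exponent $E(\theta)$ if $\theta^2<4\rho$.*
2. *In Model 2, $\mathcal P_r$ has exponent $\min\{E(\lambda),I_1(\lambda-1)\}$.*

**Theorem 5 (Spectral barrier).** *Consider either model in the critical regime, or Model 1 with $\sqrt{n\log n}\ll K\ll n/\log n$. If $\lambda<2$, then w.h.p. every maximizer over $\mathcal P_0$ or $\mathcal P_r$ has $\delta(\widehat Z)=(1-o(1))K$.*

### 4.3 Robustness under semirandom models

**Theorem 6.** *The bounds (U) in Theorems 3 and 4 hold for $\mathcal Y(A^{\rm SR})$.*

*Proof.* We use the argument of [FC19b]. For feasible $Z$, the matrix $Z-Z^*$ is nonpositive on $C^*\times C^*$ and nonnegative elsewhere. Hence $\langle A^{\rm SR},Z-Z^*\rangle\le\langle A,Z-Z^*\rangle$, and so $\mathcal Y(A^{\rm SR})\subseteq\mathcal Y(A)$. ∎

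### 4.4 Consequences

Call $\lambda_*$ the *threshold* of a program if, w.h.p., $Z^*$ is the unique maximizer for $\lambda>\lambda_*$ and is not a maximizer for $\lambda<\lambda_*$.

**Corollary 1.** *In Model 1, the threshold of $\mathcal P_0$ is $2+2\sqrt{2\rho}$. For every fixed $r\ge2$, the threshold of $\mathcal P_r$ is*
$$
\begin{cases}
2,&\rho\le\frac14,\\[2pt]
2\sqrt\rho+\dfrac1{2\sqrt\rho},&\frac14\le\rho\le\frac{1+\sqrt2}4,\\[6pt]
2\sqrt{2\rho},&\rho\ge\frac{1+\sqrt2}4 .
\end{cases}
$$

*Proof.* For $\mathcal P_0$, solve $E(\lambda-2)=1$. For $\mathcal P_r$, the displayed value is the point above which $\lambda>2$, $\theta^2>4\rho$ and $E(\lambda)>1$ all hold. If $\theta^2<4\rho$, the exponent is below $1/2$, so the program fails. Theorem 5 covers $\lambda<2$. At $\lambda=2$ or $\theta^2=4\rho$, failure follows from failure at a slightly larger $\lambda$, because raising $\lambda$ is a monotone change. ∎

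In Model 2 with $\lambda>2$, the standard SDP has its transition at $E(\lambda-2)=1$. The strengthened SDP has the Bayes exponent exactly when $x_0(\lambda)\ge1$, that is, when $\rho(\tau-b)\ge\sqrt b$.

### 4.5 Comparison with existing results

Theorem 3 closes the critical-regime gap of [HWX16b] in both models. For Model 1 with $K\ll n/\log n$, that paper proves exact recovery for $\lambda>2$ and, if $K\gg\sqrt n$, failure for $\lambda<1/2$. Theorem 5 shows that $2$ is the correct constant once $K\gg\sqrt{n\log n}$.

To our knowledge, Theorems 4 and 6 give the first polynomial-time method that reaches the information-theoretic threshold at $K=\Theta(n/\log n)$ against a monotone adversary. Without an adversary, message passing works for smaller $\lambda$ than any of these programs.

The upper bounds also hold for the degree-four sum-of-squares relaxation, whose second-moment matrices lie in $\mathcal P_2$. Our lower bounds do not cover that relaxation.

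## 5 Proof outline

### 5.1 Upper bounds

Let $N$ be the projection of $Z$ away from $\xi$, so that $\operatorname{Tr}N=\delta(Z)$. The *vote* of a vertex is its total weight into $C^*$.

**Step 1.** We bound the objective gain of $Z$ by $\langle W,N\rangle$ plus a weighted sum of vote deviations. On $\mathcal P_0$, the bound $\langle W,N\rangle\le(2+o(1))\delta$ already gives the sharp result. On $\mathcal P_2$, the gain is at most $\langle W-D,N\rangle+o(\delta)$, where $D$ records the margins of the votes.

**Step 2.** We show that $W-D$ becomes negative definite once $D$ is raised on a small set $B$.

**Step 3.** Since $N$ has bounded diagonal, this gives $\delta=O(|B|)$. If the rows of $W$ in $B$ can be deleted, only vertices with margin near or below zero matter. Their number is given by the Bayes exponent.

### 5.2 Lower bounds

The gain of any feasible $Z$ is $O(\delta(Z))$. It therefore suffices to exhibit one feasible point with a large gain. We move mass away from community vertices with low votes. The mass goes to outside vertices with high votes, or to a fractional community that collects the top eigenvalue of the noise.

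## 6 Discussion

We determined the exponents of the standard and strengthened SDPs at the critical size. Three questions remain. We do not know whether sum-of-squares relaxations of constant degree have the same thresholds as $\mathcal P_r$. We do not treat $K\asymp\sqrt n$, where the nonnegativity constraints should change the constant $2$. It is also open whether some robust polynomial-time algorithm can cross the curve in Corollary 1.

## Appendix A. Preliminaries

Set $\bar A=A/\sqrt n$ in Model 1, and $\bar A=(A-q(J-I))/\sqrt{nq}$ in Model 2. Since $\langle J-I,Z\rangle$ is constant on $\mathcal P_0$, we may replace $A$ by $\bar A$. Define
$$W=\bar A-\tfrac\lambda KZ^*,\qquad f=W\xi,\qquad e=\bar A\xi=\lambda\xi+f,\qquad\Gamma(Z)=\langle\bar A,Z-Z^*\rangle .$$
The harmful part of a vote's deviation is $\phi_i=(-f_i)_+$ for $i\in C^*$, and $\phi_i=(f_i)_+$ otherwise. Let
$$B(y_0,y_1)=\{i:\phi_i\ge y_{\xi_i}\}.$$

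In Model 1, $W$ differs from a GOE matrix $G$ by a diagonal matrix of norm $o(1)$ w.h.p. Here $G$ has variance $1/n$ off the diagonal and $2/n$ on it.

We use the semicircle law, Gaussian and spherical concentration, and the Sudakov–Fernique inequality [Ver18]. We also use the following result from [LHY18, Section 4]. If a symmetric matrix has independent centered entries bounded by $1$, and its largest row variance is $d\gg\log n$, then its norm is at most $(2+o(1))\sqrt d$ w.h.p.

**Lemma 1.** *Fix positive $y,y_0,y_1$ in the domains of the rate functions. The following hold w.h.p.*

*(a) $\|W\|\le2+o(1)$ and $\|\bar A\|_{\max}=o(1)$. In Model 1, $\|W\|_{\max}=O(\sqrt{\log n/n})$.*

*(b) $\max_i|f_i|=O(1)$. The averages of $|f_i|$ over $C^*$ and over its complement are $o(1)$.*

*(c) $|B(y_0,y_1)|\le n^{1-\min\{I_0(y_0),I_1(y_1)\}+o(1)}$.*

*(d) Let $S$ be a fixed set on which $\xi_i=c$, with $|S|=n^{\sigma+o(1)}$ and $|S|=o(K)$. If $0\le\gamma<\sigma-I_c(y)$, then at least $n^\gamma$ vertices of $S$ have $\phi_i\ge y$.*

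*(e) In Model 2, every vertex has $O_y(1)$ neighbors in $B(y,y)$.*

*Proof.* Part (a) follows from the GOE bound or the cited result, together with Gaussian tails.

In Model 1, $f_i$ is Gaussian with mean $o(1)$ and variance $(\rho+o(1))/\log n$. In Model 2, $f_i=(X_i-\mathbb EX_i)/(\sqrt b\log n)+o(1)$. Here $X_i$ is binomial with mean $(\rho a+o(1))\log n$ inside $C^*$, and $(\rho b+o(1))\log n$ outside. The standard tail estimates give
$$\mathbb P(\phi_i\ge y)=n^{-I_{\xi_i}(y)+o(1)}.\tag{3}$$
This remains true if $o(K)$ terms are removed from the sum defining $f_i$. The same tail bounds give the first claim of (b). Markov's inequality gives the rest of (b), as well as (c).

For (d), remove from $f_i$ the terms indexed by $S$. Since $|S|=o(K)$, the removed part exceeds any fixed constant in absolute value with probability $n^{-\omega(1)}$. The remaining sums are independent for $i\in S$. Apply (3) at a level slightly above $y$, and use binomial concentration.

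For (e), fix $j$ and distinct $i_1,\dots,i_\ell$, and remove these vertices from each sum $f_{i_s}$. This changes each sum by $o(1)$. The remaining sums are independent of each other and of the edges $ji_s$. By (3), the probability that all $i_s$ are neighbors of $j$ in $B(y,y)$ is at most $(pn^{-c})^\ell$, for some $c=c(y)>0$. A union bound over $n^{\ell+1}$ choices finishes the proof when $\ell>1/c$. ∎

**Lemma 2.** *In Model 1, fix $x\ge1$ and $c>0$. W.h.p., for all $S$ with $|S|\le n^{1-c}$,*
$$\lambda_{\max}\big(W+x\operatorname{diag}(\mathbf 1_S)\big)\le x+1/x+o(1).$$

*Proof.* Replace $W$ by $G$. For unit vectors $v,v'$ we have $\operatorname{Var}(v^\top Gv-v'^\top Gv')\le4\|v-v'\|^2/n$. Let $g\sim N(0,I/n)$. By Sudakov–Fernique, the expected top eigenvalue is at most
$$\mathbb E\max_{\|v\|=1}\big(2g^\top v+x\|v_S\|^2\big)\le\mathbb E\Big[2\|g_S\|+\max_t\big(2\|g\|t+x-xt^2\big)\Big]\le2n^{-c/2}+x+1/x .$$
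The eigenvalue exceeds its mean by $\epsilon$ with probability at most $e^{-n\epsilon^2/4}$. There are only $e^{o(n)}$ sets $S$. ∎

**Lemma 3.** *Let $Y$ be a random symmetric $m\times m$ matrix whose law is invariant under orthogonal conjugation. If $\|Y\|=O(1)$ w.h.p., then w.h.p.*
$$\|Y-(\operatorname{Tr}Y/m)I\|_{\max}=O\big(\sqrt{\log m/m}\big).$$

*Proof.* Condition on the spectrum and fix a unit vector $u$. Then $u^\top Yu$ is distributed as a $2\|Y\|$-Lipschitz function of a uniform point on the sphere, with mean $\operatorname{Tr}Y/m$. Apply spherical concentration to the coordinate vectors and to their normalized pairwise sums and differences. ∎

## Appendix B. Proof of Theorem 2

Fix $\sigma\in(E(\lambda),1)$ and let $k=\lfloor n^\sigma\rfloor$. Choose at random $\lfloor K/k\rfloor$ disjoint blocks, each with $k$ vertices inside $C^*$ and $k$ outside.

Reveal one block and the part of $C^*$ outside it. The part of $C^*$ inside the block is then uniform among its $k$-subsets. In both models the likelihood of an indicator $y$ increases with $y^\top\bar Ay$, so the best guess maximizes this quantity.

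For small $\epsilon>0$, Lemma 1(d) shows that w.h.p. the block contains $i\in C^*$ with $\phi_i\ge x_1(\lambda)+\epsilon$, and $j\notin C^*$ with $\phi_j\ge x_0(\lambda)+\epsilon$. Swapping them raises $y^\top \bar Ay$ by
$$2(e_j-e_i)-2\bar A_{ij}\ge4\epsilon-o(1).$$
So every estimator errs on this block with probability $1-o(1)$. Sum over the blocks and let $\sigma\downarrow E(\lambda)$. ∎

## Appendix C. Proof of the upper bounds in Theorems 3 and 4

We work on the events of Lemmas 1 and 2. All estimates are uniform in $Z$.

### C.1 Step 1: Basic inequalities

For $Z\in\mathcal P_0$, write $\delta=\delta(Z)$ and define
$$P=I-\xi\xi^\top/K,\qquad N=PZP\succeq0,\qquad z=Z\xi/K,\qquad v_i=|z_i-\xi_i|.$$
The entries of $Z$ lie in $[0,1]$ and sum to $K^2$. Hence $\delta=K-\xi^\top Z\xi/K$, which gives
$$\operatorname{Tr}N=\delta,\qquad\sum_{i\in C^*}v_i=\delta,\qquad\sum_{j\notin C^*}v_j\le\delta/2.\tag{4}$$
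The last bound follows from $K^2\ge\xi^\top Z\xi+2K\sum_{j\notin C^*}z_j$. Expanding $PZP$ gives
$$Z=N+z\xi^\top+\xi z^\top-(1-\delta/K)\xi\xi^\top.\tag{5}$$
In particular,
$$N_{jj}=Z_{jj}\quad(j\notin C^*),\qquad N_{ii}=2v_i-(1-Z_{ii})-\delta/K\quad(i\in C^*).\tag{6}$$
So $0\le N_{ii}\le2$ for all $i$.

**Lemma 4.** *Every $Z\in\mathcal P_0$ satisfies*
$$\Gamma(Z)\le\langle W,N\rangle-\lambda\delta+2\sum_i\phi_iv_i+o(\delta).\tag{7}$$
*In particular, $\Gamma(Z)\le O(\delta)$.*

*Proof.* By (5),
$$\Gamma(Z)=-\lambda\delta+\langle W,N\rangle+2f^\top(z-\xi)+\delta f^\top\xi/K.$$
We have $f^\top(z-\xi)\le\sum_i\phi_iv_i$, and $f^\top\xi/K=o(1)$ by Lemma 1(b). The last claim follows from (4) and Lemma 1(a,b). ∎

This suffices for the standard SDP.

*Proof of (U) in Theorem 3.* By (6), $v_i\ge\delta/2K$ on $C^*$. So the numbers $v_i'=v_i-\xi_i\delta/2K$ lie in $[0,1]$. By (4), their sum is at most $\delta/2$ over $C^*$, and at most $\delta/2$ over its complement. Replacing $v$ by $v'$ in (7) costs $o(\delta)$, by Lemma 1(b).

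Let $y_c=x_c(\lambda-2)-\epsilon$ for $c=0,1$, and let $B=B(y_0,y_1)$. Since $\langle W,N\rangle\le(2+o(1))\delta$, every $Z\in\mathcal Y(A)$ satisfies
$$0\le(2-\lambda+o(1))\delta+(y_0+y_1)\delta+O(|B|)=-(2\epsilon-o(1))\delta+O(|B|).$$
Thus $\delta=O(|B|/\epsilon)$. Apply Lemma 1(c) and let $\epsilon\downarrow0$. If $E(\lambda-2)>1$, then $B$ is empty for small $\epsilon$, and $\delta=0$. ∎

**Lemma 5.** *Let $y_0+y_1=\lambda$ with $0<y_0\le y_1$. Let $D$ be the diagonal matrix with $D_{ii}=2(y_{\xi_i}-\phi_i)$. Every $Z\in\mathcal P_2$ satisfies*
$$\Gamma(Z)\le\langle W-D,N\rangle+o(\delta),\tag{8}$$
$$\sum_j\max_i|N_{ij}|\le6\delta.\tag{9}$$

*Proof.* Let $t=\sum_{j\notin C^*}Z_{jj}=\sum_{i\in C^*}(1-Z_{ii})$. The diagonal of $N$ sums to $t$ outside $C^*$ and to $\delta-t$ inside, so $t\le\delta$. Summing the lower bound in (2) over $C^*\times C^*$ gives $\delta\le2t$. Therefore
$$\lambda\delta-2y_0t-2y_1(\delta-t)=(\lambda-2y_0)(2t-\delta)\ge0.$$

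The upper bound in (2) gives $z_i\le Z_{ii}$ for every $i$. With (6), this yields $v_i\le N_{ii}+\xi_i\delta/K$. Substituting both estimates in (7) and using Lemma 1(b) proves (8).

For (9), let $x=\operatorname{diag}(Z)$ and $M=Z-x\xi^\top-\xi x^\top+\xi\xi^\top$. Then $N=PMP$. By the constraint on pairs, $M_{ij}=\mathbb E(Y_i-\xi_i)(Y_j-\xi_j)$ for some $\{0,1\}$-valued variables with means $x_i,x_j$. So $|M_{ij}|\le u_j:=|x_j-\xi_j|$. It follows that
$$|N_{ij}|\le2u_j+2\xi_j\,t/K.$$
Since $\sum_ju_j=2t$, the right side sums over $j$ to $6t\le6\delta$. ∎

### C.2 Step 2: Controlling $W-D$

For $y>0$, let $B=B(y,y)$, and let $\widetilde D$ be diagonal with $\widetilde D_{ii}=2(y_{\xi_i}-\min\{\phi_i,y\})$. It agrees with $D$ outside $B$. Write
$$\|W\|_B=\max_j\sum_{i\in B}|W_{ij}|.$$
Fix a small $\epsilon>0$. In each model we choose the parameters so that, for all sufficiently small fixed $\eta>0$,
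$$W-\widetilde D\preceq-\eta I.\tag{10}$$

**Model 1.** Take $y_0=y_1=\lambda/2$ and $y=\theta/2-\epsilon>1/2$. By Lemma 1(c), $S=B(\eta,\eta)$ has size at most $n^{1-c}$ for some $c>0$. Lemma 2 gives
$$W-\widetilde D\preceq W+2y\operatorname{diag}(\mathbf 1_S)-(\lambda-2\eta)I\preceq\Big(2y+\frac1{2y}-\lambda+2\eta+o(1)\Big)I.$$
Since $1<2y<\theta$, we have $2y+1/(2y)<\lambda$, which proves (10).

Moreover $|B|\le n^{1-E(\theta-2\epsilon)+o(1)}$. If $\theta^2>4\rho$ and $\epsilon$ is small, this is at most $n^{1/2-c'}$ for some $c'>0$. Lemma 1(a) then gives $\|W\|_B=o(1)$.

**Model 2.** Take $y_0=\max\{x_0(\lambda),1+2\epsilon\}\le\lambda/2$, $y_1=\lambda-y_0$ and $y=\epsilon$. Then $\widetilde D\succeq(2+2\epsilon)I$, so (10) follows from Lemma 1(a). Also $|W_{ij}|\le(A_{ij}+q)/\sqrt{nq}+\lambda/K$. Lemma 1(c,e) therefore gives $\|W\|_B=o(1)$.

### C.3 Step 3: Counting the low margins

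Let $Z\in\mathcal Y(A)$. By (8), (10) and $N_{ii}\le2$,
$$0\le-\eta\delta+O(|B|)+o(\delta).$$
Hence $\delta=O(|B|/\eta)$. In Model 1, letting $\epsilon\downarrow0$ gives (U) with exponent $E(\theta)$.

Now suppose $\|W\|_B=o(1)$. By (9), the entries of $W$ in rows or columns indexed by $B$ contribute at most $12\delta\|W\|_B=o(\delta)$ to $\langle W,N\rangle$. Apply (10) to the remaining principal submatrix:
$$0\le-\eta\sum_{i\notin B}N_{ii}-\sum_{i\in B}D_{ii}N_{ii}+o(\delta)=-\eta\delta+\sum_{i\in B}(\eta-D_{ii})N_{ii}+o(\delta).$$
Only indices with $D_{ii}<\eta$ contribute positively to the last sum. Thus
$$\delta=O\big(|B(y_0-\eta/2,\,y_1-\eta/2)|/\eta\big).$$
Apply Lemma 1(c), and let $\eta\downarrow0$ and then $\epsilon\downarrow0$. The resulting exponent is $E(\lambda)$ in Model 1. In Model 2 it is
$$I_1\big(\lambda-\max\{x_0(\lambda),1\}\big)=\min\{E(\lambda),I_1(\lambda-1)\}.$$
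When the exponent exceeds one, the counted set is empty and $\delta=0$. This proves (U) in Theorem 4. ∎

## Appendix D. Proof of the lower bounds and of Theorem 5

### D.1 Fractional communities

Let $\mathcal P_r(\alpha)$ denote $\mathcal P_r$ with $K$ replaced by a real number $\alpha$. On a ground set of $m$ vertices, with $\alpha\to\infty$ and $\alpha=o(m)$, define
$$s=\alpha/m,\qquad Q=I-J/m,\qquad\hat s=s(1-s)\tfrac m{m-1},\qquad U=s^2J+\hat sQ.$$
The matrix $U$ has diagonal $s$ and row sums $\alpha s$.

**Lemma 6.** *Let $\Delta$ be symmetric with $\Delta\mathbf 1=0$. Suppose that, uniformly, its diagonal entries are $o(s^2)$ and its other entries lie between $-o(s^2)$ and $o(s)$. Then there is a symmetric $\Lambda$ with $\Lambda\mathbf 1=0$ and $\|\Lambda\|\le5\max_j|\Delta_{jj}|$ such that $U+\Delta-\Lambda$ has diagonal $s$ and satisfies every constraint of $\mathcal P_r(\alpha)$ other than semidefiniteness.*

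*Proof.* Set $\Lambda_{jj}=\Delta_{jj}$ and, for $j\ne l$,
$$\Lambda_{jl}=-\frac{\Delta_{jj}+\Delta_{ll}}{m-2}+\frac{\operatorname{Tr}\Delta}{(m-1)(m-2)}.$$
The rows of $\Lambda$ sum to zero, and its absolute row sums give the norm bound.

The matrix $V=U+\Delta-\Lambda$ has diagonal $s$, row sums $\alpha s$, and off-diagonal entries in $[0,o(s)]$. For $|S|\le r$, define a random subset of $S$ as follows. Give mass $V_{jl}$ to each pair $\{j,l\}$, give mass $s-\sum_{l\in S\setminus\{j\}}V_{jl}\ge0$ to each singleton $\{j\}$, and give the rest to the empty set. This is possible because $rs\le1$. The second-moment matrix of its indicator is $V_S$. ∎

**Lemma 7.** *Let $H$ be a fixed set of $m=(1-o(1))n$ vertices outside $C^*$, and let $\alpha=o(n)$. Assume $\alpha\gg\sqrt{n\log n}$ in Model 1, and $\alpha\ge n^c$ for some $c>0$ in Model 2. For every $\epsilon>0$, w.h.p. there is $V\in\mathcal P_r(\alpha)$ supported on $H$, with diagonal $s$ on $H$, such that*
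$$V\succeq s^2J_H,\qquad\langle\bar A,V\rangle\ge(2-\epsilon)\alpha.$$

*Proof.* Work on the ground set $H$ and fix a small $\eta>0$. We first find $Y\succeq0$ with three properties:

- $\langle\bar A,Y\rangle\ge(2-\eta-o(1))m$;
- $\|Y\|\le\operatorname{polylog}n$;
- $Q(Y-I)Q$ has diagonal entries $o(s)$, and its other entries lie between $-o(s)$ and $o(1)$.

*Model 1.* Let $\Pi$ project onto the eigenvectors of $G_H$ with eigenvalue at least $2-\eta$. Its rank is of order $m$ by the semicircle law. Take $Y=m\Pi/\operatorname{Tr}\Pi$. The first two properties are immediate. Lemma 3 gives $\|Y-I\|_{\max}=O(\sqrt{\log n/n})=o(s)$. Conjugation by $Q$ multiplies this norm by at most $4$.

*Model 2.* Let $d=nq$, and fix an integer $\ell$ with $2/(\ell+1)<\eta$. W.h.p. all degrees in the graph on $H$ are $(1+o(1))d$, and there are at most $\operatorname{polylog}n$ cycles of length at most $4\ell+1$. Call $j$ *good* if its ball of radius $2\ell$ induces a tree. All but $\operatorname{polylog}n$ vertices are good.

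For good $j$, set $F_j(i)=d^{-\operatorname{dist}(i,j)/2}$ if $\operatorname{dist}(i,j)\le\ell$, and $F_j(i)=0$ otherwise. Define
$$Y_0=\frac1{\ell+1}\sum_{j\text{ good}}F_jF_j^\top.$$
This matrix is nonnegative, with polylogarithmic row sums and diagonal at most $1+o(1)$. Counting edges between consecutive levels gives $F_j^\top AF_j=(2\ell+o(1))\sqrt d$.

Next let $i\ne l$ lie within distance $\ell$ of some good vertex. Every geodesic of length at most $\ell$ starting at $i$ or $l$ lies in that vertex's tree. A vertex at distances $t,t'\le\ell$ from $i,l$ is then within distance $(t+t'-1)/2$ of a branch point determined by $t,t'$ on the path from $i$ to $l$. So there are $O(d^{(t+t'-1)/2})$ such vertices, and $(Y_0)_{il}=O_\ell(d^{-1/2})$.

Scale $Y_0$ by $1-o(1)$ and raise its diagonal to $1$ to obtain $Y$. Then $\langle\bar A,Y\rangle=(2\ell/(\ell+1)-o(1))m$. Also $Q(Y-I)Q$ differs from $Y-I$ entrywise by at most $\operatorname{polylog}(n)/n=o(s)$. All three properties follow.

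*Both models.* Apply Lemma 6 to $\Delta=(1-\eta)\hat sQ(Y-I)Q$. This gives
$$V=s^2J+(1-\eta)\hat s\,QYQ+(\eta\hat sQ-\Lambda).$$
The last term is positive semidefinite, since $\Lambda\mathbf 1=0$ and $\|\Lambda\|=o(s^2)$. Because $\bar A$ has zero diagonal and bounded norm, the first and last terms contribute $o(\alpha)$ to $\langle\bar A,V\rangle$. Finally, $QYQ-Y$ has rank at most two and norm $O(\|Y\|)$. Hence
$$\langle\bar A,V\rangle\ge\big((1-\eta)(2-\eta)-o(1)\big)\alpha.\qquad∎$$

### D.2 Proof of Theorem 5

In the range $\sqrt{n\log n}\ll K\ll n/\log n$ of Model 1, Lemma 1(a,b) still holds, now with $\max_i|f_i|=o(1)$. The proofs of Lemmas 4 and 7 are unchanged.

Apply Lemma 7 with $\alpha=K$ and $H=[n]\setminus C^*$. Since $\langle\bar A,Z^*\rangle=(\lambda+o(1))K$, every maximizer has $\Gamma(\widehat Z)\ge(2-\lambda-o(1))K$.

On the other hand, $\sum_i\phi_iv_i=o(K)$ uniformly in $Z$. In the smaller range this follows from (4). In the critical regime, the sum is at most $2\epsilon K+O(|B(\epsilon,\epsilon)|)$ for every $\epsilon>0$, and Lemma 1(c) applies. So (7) gives $\Gamma(\widehat Z)\le(2-\lambda)\delta(\widehat Z)+o(K)$. Since $\delta\le K$, the claim follows. ∎

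### D.3 Common set-up for (L)

By Lemma 4, it suffices to find, for each fixed $\gamma<1-\mathcal E$ close to $1-\mathcal E$, a feasible point whose gain is at least a positive constant times $k=\lfloor n^\gamma\rfloor$.

Fix sets $S_1\subset C^*$ and $S_0\subset[n]\setminus C^*$, each of size $\lfloor K/\log n\rfloor$. Let $H=[n]\setminus(C^*\cup S_0)$ and $m=|H|$. For a small $\epsilon>0$, Lemma 1(d) will provide $k$-element sets $B_1\subset S_1$ and $B_0\subset S_0$ with large $\phi_i$. We select them using only the entries of $A$ in $(S_0\cup S_1)\times C^*$. The constant $\beta>0$ below is chosen small in terms of $\epsilon$.

### D.4 The standard SDP

Choose $\phi_i\ge x_c(\lambda-2)+\epsilon$ on $B_c$ for $c=0,1$. Define
$$y=\xi-\beta\mathbf 1_{B_1}+\beta(1-\beta)\mathbf 1_{B_0},$$
$$\kappa=K-\|y\|^2=2\beta k(1+O(\beta)),\qquad\alpha=\frac{K^2-(\mathbf 1^\top y)^2}\kappa=\beta K(1+O(\beta)).$$
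Take $V$ from Lemma 7 and set $Z=yy^\top+(\kappa/\alpha)V$. Its trace is $K$, its entries sum to $K^2$, and its diagonal on $H$ equals $\kappa/m\le1$. Thus $Z\in\mathcal P_0$. Moreover,
$$
\begin{aligned}
\Gamma(Z)&\ge2e^\top(y-\xi)-\|\bar A\|\,\|y-\xi\|^2+(2-\epsilon)\kappa\\
&\ge2\beta k\big(-2+2\epsilon+(2-\epsilon)-O(\beta)\big)=2\beta k(\epsilon-O(\beta)).
\end{aligned}
$$
This completes the proof of Theorem 3. ∎

### D.5 The strengthened SDP: exponent $E(\lambda)$

Match $B_1$ with $B_0$ to form $k$ pairs $(i_t,j_t)$. Let $T$ be the $n\times k$ matrix with columns $\mathbf 1_{\{j_t\}}-\mathbf 1_{\{i_t\}}$. Starting from $C^*$, swap each pair independently with probability $\beta$. The second-moment matrix of the resulting indicator is
$$Z_{\rm sw}=(\xi+\beta T\mathbf 1)(\xi+\beta T\mathbf 1)^\top+\beta(1-\beta)TT^\top\in\mathcal P_r.$$
Suppose $\phi_{i_t},\phi_{j_t}>0$ and $\phi_{i_t}+\phi_{j_t}\ge w$ for all $t$. Then $e_{j_t}-e_{i_t}\ge w-\lambda$, and Lemma 1(a) gives
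$$\Gamma(Z_{\rm sw})\ge2\beta k\big(w-\lambda-O(\beta)-o(1)\big).\tag{11}$$
If $\gamma<1-E(\lambda)$, we can choose $\phi_i\ge x_c(\lambda)+\epsilon$ on $B_c$. Then $w=\lambda+2\epsilon$, which proves (L) whenever the claimed exponent is $E(\lambda)$.

### D.6 The strengthened SDP in Model 2: exponent $I_1(\lambda-1)$

Choose $\phi_i\ge\lambda-1+\epsilon$ on $B_1$, so that $e_i\le1-\epsilon$ there. Let $\alpha=\lfloor\beta k\rfloor$. Remove a uniformly random $\alpha$-subset of $B_1$ from $C^*$. Let $\bar y$ and $Z_1$ be the mean and second-moment matrix of the resulting indicator. With $V$ from Lemma 7 and $s=\alpha/m$, set
$$Z=Z_1+V+s(\bar y\mathbf 1_H^\top+\mathbf 1_H\bar y^\top).$$

The trace and row-sum constraints hold by direct calculation. The local constraints hold by taking products of the local distributions on $C^*$ and on $H$. Also $Z\succeq0$, because $Z_1\succeq\bar y\bar y^\top$ and $V\succeq s^2J_H$. So $Z\in\mathcal P_r$.

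We have $\langle\bar A,Z_1-Z^*\rangle\ge-2\alpha(1-\epsilon)-O(\beta^2k)$. The cross term satisfies
$$s|\mathbf 1_H^\top\bar A\bar y|\le s\sum_{j\in H}|f_j|+s\|\bar A\|\sqrt{mk}=o(\alpha).$$
Together with $\langle\bar A,V\rangle\ge(2-\epsilon)\alpha$, this gives $\Gamma(Z)\ge\alpha(\epsilon-O(\beta)-o(1))$, as required.

### D.7 The strengthened SDP in Model 1: exponent $E(\theta)$

Assume $\theta^2<4\rho$, and fix $\frac12<\gamma<1-E(\theta)$. Choose $\phi_i\ge\theta/2+\epsilon$ on $B_0\cup B_1$, and define $T$ and $Z_{\rm sw}$ as in D.5. The swaps alone need not have positive gain, so we couple them to the noise on $H$.

**Construction.** Let $X$ consist of the rows of $\bar AT$ indexed by $H$. Its entries are independent $N(0,2/n)$ variables. They are independent of $G_H$ and of the choice of $B_0,B_1$. Let $Q_H$ be the centering projection on $H$, and put
$$R=(\lambda I-G_H)^{-1},\qquad F=RX,\qquad F'=Q_HF,\qquad\sigma=\|F\|_F^2/m.$$
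W.h.p. the eigenvalues of $R$ are bounded above and below by positive constants, $\|X\|=O(1)$, and $\sigma\asymp k/n$. The semicircle law gives $\operatorname{Tr}R/n\to1/\theta$. Chebyshev's inequality, conditionally on $G_H$, then yields
$$\operatorname{Tr}(X^\top RX)=(2/\theta+o(1))k.\tag{12}$$

Define
$$M=TF'^\top+F'T^\top+Q_H(FF^\top-\sigma I_H)Q_H.$$
Then $M\mathbf 1=0$. Given $G_H$, the entries of $F$ are Gaussian with variance $O(1/n)$. The law of $FF^\top$ is orthogonally invariant, so Lemma 3 applies to it. Each row of $T$ has at most one nonzero entry. Hence
$$\|M\|_{\max}=O\big(\sqrt{\log n/n}\big).$$

Now take $s,\hat s,Q,U$ on the ground set $[n]$, with $\alpha=K$. Set
$$\beta'=\beta(1-2\beta),\qquad\pi=(1+\beta)\beta'\sigma/\hat s\asymp k/K,\qquad\Delta=\beta'M/\pi.$$
Since $\gamma>1/2$, we have $\|\Delta\|_{\max}=n^{1/2-\gamma+o(1)}=o(s^2)$. Let $\Lambda$ be given by Lemma 6, so that $\|\pi\Lambda\|=O(\sqrt{\log n/n})=o(\sigma)$. Define
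$$Z=(1-\pi)Z_{\rm sw}+\pi(U+\Delta-\Lambda).$$

**Feasibility.** Every constraint other than semidefiniteness holds by convexity. Since $\pi\to0$, we have $(1-\pi)Z_{\rm sw}\succeq\beta'TT^\top$. Using $Q\succeq Q_H$ and $\Lambda\mathbf 1=0$,
$$Z\succeq\beta'(T+F')(T+F')^\top+\beta'\sigma\big((1+\beta)Q-Q_H\big)-\pi\Lambda\succeq0.$$
Thus $Z\in\mathcal P_r$.

**Gain.** We have $\langle\bar A,U\rangle=O(s^2n)=o(K)$, so
$$\pi\Gamma(U)=-(\lambda+o(1))\pi K=-(1+\beta+o(1))\beta'\lambda\|F\|_F^2.$$
Also $|\langle\bar A,\pi\Lambda\rangle|=O(\sqrt{n\log n})=o(k)$.

In $\langle\bar A,M\rangle$, replacing $F'$ by $F$ costs $O(1)$, because their difference has rank one and bounded norm. Replacing $\bar A_H$ by $G_H$ in the quadratic term costs $o(k)$. The term $\sigma\langle\bar A,Q_H\rangle$ is $O(1)$. Hence
$$\langle\bar A,M\rangle=2\langle X,F\rangle+\langle G_H,FF^\top\rangle+o(k).$$
By the definition of $F$,
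$$2\langle X,F\rangle+\langle G_H,FF^\top\rangle-\lambda\|F\|_F^2=\operatorname{Tr}(X^\top RX).$$
Combine these estimates with (12), and with (11) for $w=\theta+2\epsilon$. Since $\lambda=\theta+1/\theta$,
$$\Gamma(Z)\ge2\beta k\Big(\theta+2\epsilon-\lambda+\frac1\theta-O(\beta)-o(1)\Big)=2\beta k\big(2\epsilon-O(\beta)-o(1)\big).$$
This proves the last case of (L) and completes the proof of Theorem 4. ∎
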